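\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}

\title{Four-Coloring Planar Homothets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Cardinal and Korman proved that finitely many homothets of a planar convex body can always be 4-colored so that every point lying in two or more of them sees two different colors. We give a short proof. At each point of the plane we rank the homothets by weighted distance, and we join the first two. One application of the triangle inequality shows that the resulting graph is a minor of an arrangement of segments, so the Four Color Theorem applies. Degenerate positions and nested homothets need no separate treatment. We also reprove, by a direct count, their bound of $6(k-1)$ colors for three-dimensional hypergraphs.
\end{abstract}

\section{Introduction}

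A coloring of a hypergraph is \emph{proper} if no hyperedge of size at least two is monochromatic. Proper colorings of hypergraphs that come from planar regions are a basic tool for conflict-free coloring~\cite{ELRS03} and are closely tied to the decomposition of multiple coverings; see the survey~\cite{survey}.

Smorodinsky~\cite{Smo07} showed that four colors suffice when the vertices are disks and each point of the plane defines the hyperedge of the disks that contain it. Cardinal and Korman~\cite{CK} extended this to all convex shapes.

\begin{theorem}[\cite{CK}]\label{thm_main}
Let $Q$ be a compact convex body in the plane. Every finite family of homothets of $Q$ has a 4-coloring in which each point that lies in at least two members lies in two members of different colors.
\end{theorem}

Their proof lifts the homothets to points of $\R^3$ and forms a Delaunay graph with respect to cones. To show that this graph is planar, they project it and reroute the crossings between adjacent edges. To find an edge inside each hyperedge, they move a cone until only two points remain, and they resolve degeneracies by identifying the graph with the dual of a weighted Voronoi diagram. Nested homothets are colored separately.

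Two further proofs come from more general topological theorems. Keszegh~\cite{Kes20} treats pseudodisks, using the Hanani--Tutte theorem, a sweeping theorem and surgery on the boundaries. Raman and Ray~\cite{RR20} construct planar supports for non-piercing regions.

Following Aloupis \emph{et al.}~\cite{ACCLS09}, one may also ask for $k$ distinct colors in a hyperedge rather than two. The second result of Cardinal and Korman is of this type.

\begin{theorem}[\cite{CK}]\label{thm_3d}
For $k\geq 2$, every three-dimensional hypergraph has a coloring with $6(k-1)$ colors in which each hyperedge $e$ has $\min\{|e|,k\}$ vertices of pairwise different colors.
\end{theorem}

\paragraph{Our results.}
Section~\ref{sec_dual} contains a complete proof of Theorem~\ref{thm_main}. We define the graph so that every hyperedge of size at least two contains an edge by construction, and only planarity is left to prove. For this we let the edges cross freely, put vertices at the crossings, and contract. There is no lifting, rerouting or perturbation, and nothing is needed about bisectors or about the way two boundaries meet. We use the triangle inequality, the fact that contracting edges preserves planarity, and the Four Color Theorem~\cite{RSST97}, which states that every planar graph has a proper 4-coloring.

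Several ingredients are known. The weighted distance, and the drawing of an edge as two segments through a witness point, appear in~\cite{CK}. Contracting Voronoi cells is an established technique for shortest-path balls in graphs; see Bousquet \emph{et al.}~\cite{BCE21} and Browne and Chang~\cite{BC26}, who also point to earlier work of Le. These arguments are the closest to ours. Browne and Chang attach a leaf to every center, as we do, and Zhou, Cao and Zhang~\cite{ZCZ26} break ties by a fixed order and follow shortest paths to two nearest sites. Our contribution is the observation that, for the first two homothets in a ranking, the contraction can be done directly on the drawing. In particular, the homothets need not be encoded as balls of a graph metric.

Section~\ref{sec_3d} proves Theorem~\ref{thm_3d} without Schnyder's theorem and without induction on $k$. Section~\ref{sec_lb} shows that no proof of Theorem~\ref{thm_main} can be easier than the Four Color Theorem, and that reflected copies cannot be allowed. Section~\ref{sec_appl} recalls two consequences. We do not consider running times.

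\paragraph{Definitions.}
A \emph{convex body} $Q\subset\R^2$ is a compact convex set with nonempty interior. A \emph{homothet} of $Q$ is a set $c+\lambda Q$ with \emph{center} $c\in\R^2$ and \emph{ratio} $\lambda\geq 0$. Translating $Q$ does not change its set of homothets, so we take the origin to be interior to $Q$, and put
\[
\|x\|=\min\{t\geq 0 : x\in tQ\}.
\]
Then $x\in c+\lambda Q$ if and only if $\|x-c\|\leq\lambda$. We have $\|tx\|=t\|x\|$ for $t\geq 0$, and $\|x+y\|\leq\|x\|+\|y\|$ because $sQ+tQ=(s+t)Q$ for $s,t\geq 0$. We do not assume that $\|-x\|=\|x\|$. The segment between $a$ and $b$ is written $[a,b]$.

The \emph{dual} coloring problem is that of Theorem~\ref{thm_main}. In the \emph{primal} problem, the vertices are finitely many points, and the hyperedges are the subsets cut out by homothets of $Q$.

\section{Coloring Dual Hypergraphs}\label{sec_dual}

Let $Q_i=c_i+\lambda_iQ$, for $i=1,\dots,n$ and $n\geq 2$, be the given homothets. Set
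\[
f_i(x)=\|x-c_i\|-\lambda_i,
\]
so that $x\in Q_i$ if and only if $f_i(x)\leq 0$. We say that $i$ \emph{beats} $j$ at $x$ if $f_i(x)<f_j(x)$, or if $f_i(x)=f_j(x)$ and $i<j$. At each point this orders the indices linearly. We call the first two the \emph{winner} and the \emph{runner-up} at that point.

Let $G$ be the graph on $\{1,\dots,n\}$ in which two indices are adjacent if they are the winner and the runner-up at some point of the plane.

\begin{lemma}\label{lem_beat}
If $i$ beats $j$ at a point $x\in[c_j,p]$, then $i$ beats $j$ at $p$.
\end{lemma}
\begin{proof}
Since $x\in[c_j,p]$, we have $f_j(p)=f_j(x)+\|p-x\|$. The triangle inequality gives $f_i(p)\leq f_i(x)+\|p-x\|$. Hence $f_i(p)-f_j(p)\leq f_i(x)-f_j(x)$, and the rule for ties is the same at both points.
\qed\end{proof}

\begin{lemma}\label{lem_planar}
The graph $G$ is planar.
\end{lemma}
\begin{proof}
We may ignore the isolated vertices of $G$. Label every point of the plane by its winner. For each edge of $G$, choose a point $p$ that gives rise to it, say with winner $i$ and runner-up $j$, and draw the \emph{route} that goes straight from $c_j$ to $p$ and then straight to $c_i$. By Lemma~\ref{lem_beat}, only $i$ can beat $j$ on $[c_j,p]$, and once it does, it continues to do so up to $p$. By the same lemma, no index beats $i$ on $[p,c_i]$. So the labels along the route form two blocks,
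\[
j,\dots,j,\ i,\dots,i,
\]
of which the first may be empty.

Put a vertex at every endpoint of the drawn segments and wherever two nonparallel segments meet. The union of the routes becomes a finite plane graph in which each route is a walk. For each index $k$, attach to $c_k$ a new leaf $s_k$ labeled $k$, and extend each route from $c_j$ to $c_i$ so that it runs from $s_j$ to $s_i$. The graph is still planar, and both blocks of every route are now nonempty.

Every vertex lies on a route. If its label is $k$, then its block joins it to $s_k$ through vertices labeled $k$. Thus the vertices of each label induce a connected subgraph. Contracting each of these subgraphs to one vertex gives a planar graph. It contains $G$, because the route of an edge $ij$ steps from a vertex labeled $j$ to a vertex labeled $i$.
\qed\end{proof}

\paragraph{Coloring.}
The theorem now follows at once.

\begin{proof}[of Theorem~\ref{thm_main}]
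Color $G$ properly with four colors, and give $Q_i$ the color of $i$. If a point $p$ lies in at least two homothets, then the two smallest of the values $f_i(p)$ are at most $0$. So the homothets of the winner and the runner-up at $p$ both contain $p$. These indices are adjacent in $G$, and therefore have different colors.
\qed\end{proof}

The same graph solves the primal problem, which is treated separately in~\cite{CK}.

\begin{corollary}
Every finite set of points in the plane has a 4-coloring in which each homothet of $Q$ that contains at least two of the points contains two of different colors.
\end{corollary}
\begin{proof}
Form $G$ for the body $-Q$, with the given points as centers and all ratios zero. Then $c_i\in p+\mu Q$ if and only if $f_i(p)\leq\mu$. So if $p+\mu Q$ contains two of the points, it contains those of the winner and the runner-up at $p$. A proper 4-coloring of $G$ is therefore as required.
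\qed\end{proof}

\section{Coloring Three-Dimensional Hypergraphs}\label{sec_3d}

A finite hypergraph $(V,E)$ is \emph{three-dimensional} if its vertex-edge incidence poset has dimension at most three. We only use that there is then a map $\varphi:V\cup E\to\R^3$ such that $v\in e$ if and only if $\varphi(v)\leq\varphi(e)$ in every coordinate.

For $t=1,2,3$, let $<_t$ order $V$ by the $t$-th coordinate of $\varphi$, with ties broken arbitrarily. For $u,v\in V$, put
\[
B(u,v)=\{w\in V : \text{for each $t$, } w\leq_t u \text{ or } w\leq_t v\}.
\]
Any hyperedge that contains $u$ and $v$ contains $B(u,v)$. Let $G_k$ be the graph on $V$ that joins distinct $u$ and $v$ when $|B(u,v)|\leq k$. We count its edges by the three-cone rule familiar from Schnyder's work~\cite{Sch89} and from higher-order triangular-distance Delaunay graphs~\cite{BMS15}. A related charging is used in~\cite{CK} for each step of an induction on $k$.

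\begin{lemma}\label{lem_count}
For $k\geq 2$, every nonempty $W\subseteq V$ spans fewer than $3(k-1)|W|$ edges of $G_k$.
\end{lemma}
\begin{proof}
For adjacent $u,v\in W$, call $v$ a \emph{$t$-child} of $u$ if $v$ is below $u$ in both orders other than $<_t$. On every edge, one endpoint is below the other in at least two orders, and so is a child of it. If $v$ is the last $t$-child of $u$ in the order $<_t$, then $B(u,v)$ contains $u$ and all its $t$-children. Hence each vertex has at most $k-1$ children of each of the three types. The resulting bound is strict, since the first vertex of $W$ in the order $<_1$ has no 2-child.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm_3d}]
By Lemma~\ref{lem_count}, every nonempty subgraph of $G_k$ has a vertex of degree less than $6(k-1)$. So $G_k$ has a proper coloring with $6(k-1)$ colors. Given a hyperedge $e$, let $A$ consist of its first $\min\{|e|,k\}$ vertices in the order $<_1$. For $u,v\in A$, each element of $B(u,v)$ belongs to $e$ and comes no later in $<_1$ than one of $u,v$. Thus $B(u,v)\subseteq A$. It follows that $A$ is a clique of $G_k$, and its vertices have pairwise different colors.
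\qed\end{proof}

\section{Lower Bounds}\label{sec_lb}

Four mutually tangent disks show that three colors do not suffice in Theorem~\ref{thm_main}. More generally, Koebe's theorem~\cite{Koe36} says that every planar graph is the tangency graph of a family of disks with disjoint interiors. Each point of tangency lies in exactly two disks, so Theorem~\ref{thm_main} implies the Four Color Theorem. This well-known observation explains why every proof has to invoke that theorem or reprove it.

The ratios in Theorem~\ref{thm_main} are nonnegative, as they are in the lifting of~\cite{CK}. This restriction is necessary.

\begin{proposition}
If ratios of both signs are allowed, then copies of a triangle may require five colors.
\end{proposition}
\begin{proof}
In the plane $x+y+z=5$, take the triangles
\[
T=\{x,y,z\leq 3\},\qquad T'=\{x,y,z\geq 0\},\qquad C_1=\{x\leq 0;\ y,z\leq 7\}.
\]
Define $C_2$ and $C_3$ like $C_1$, with $y$ and $z$, respectively, in the role of $x$. Each $C_i$ is a homothet of $T$, and $T'$ is a copy of $T$ with negative ratio. The points $(1,2,2)$, $(-1,3,3)$, $(0,4,1)$ and $(-1,-1,7)$ are covered by exactly the pairs $\{T,T'\}$, $\{T,C_1\}$, $\{T',C_1\}$ and $\{C_1,C_2\}$, respectively. Cyclic shifts of the coordinates give the other six pairs.
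\qed\end{proof}

\section{Applications to Other Coloring Problems}\label{sec_appl}

Two consequences noted in~\cite{CK} follow from our proof in the same way.

\paragraph{Conflict-free colorings.}
Following~\cite{ELRS03,Smo07}, repeatedly 4-color the remaining homothets by Theorem~\ref{thm_main}, give a largest class a new final color, and remove that class. This takes at most $1+\log_{4/3}n$ rounds. For a covered point $p$, consider the last round in which some homothet containing $p$ is still present. All such homothets belong to the removed class, so there is only one. Its final color is unique among the homothets that contain $p$.

\paragraph{Choosability.}
Thomassen~\cite{Tho94} proved that a planar graph can be properly colored from any assignment of lists of five colors to its vertices. Applying this to $G$ shows that Theorem~\ref{thm_main} has a list version with lists of size five.

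\end{document}
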